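\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\mathfrak e}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mp}{Mp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Congruences of smallest parts type and orthogonality to cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ahlgren, Bringmann and Lovejoy derived prime power congruences for the smallest parts function from Hecke congruences for a mock modular form of weight $3/2$. We determine, at every level, which mock modular forms of this weight with integer coefficients satisfy these Hecke congruences. Apart from an explicit condition on the terms of non-positive exponent, the criterion is orthogonality to cusp forms. In particular, the congruence modulo $\ell$ for a set of primes of density one forces the congruences modulo all powers. We give applications to cores of partitions and to central derivatives of $L$-functions.
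\end{abstract}
\maketitle

\section{Introduction}

Write $p(n)$ for the partition function, and $\spt(n)$ for the total number of occurrences of the smallest part among all partitions of $n$. The partitions
\[
4,\quad 3+1,\quad 2+2,\quad 2+1+1,\quad 1+1+1+1
\]
show that $\spt(4)=10$. Andrews \cite{An} defined this function and found congruences modulo $5$, $7$ and $13$. Garvan \cite{Ga} extended them to powers of these primes, and Ono \cite{On} found congruences modulo each prime $\ell\geq5$. Ahlgren, Bringmann and Lovejoy \cite{ABL} then proved, for all $\ell\geq5$ and $m\geq1$, that
\begin{align}
\spt\left(\frac{\ell^{2m}n+1}{24}\right)&\equiv0\pmod{\ell^m}\qquad\text{if }\leg{-n}{\ell}=1,\label{abl1}\\
\spt\left(\frac{\ell^{2m+1}n+1}{24}\right)&\equiv\leg3\ell\spt\left(\frac{\ell^{2m-1}n+1}{24}\right)\pmod{\ell^m}.\label{abl2}
\end{align}
These come from Bringmann's \cite{Br} mock modular form
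\[
M(\tau):=\sum_{n\geq0}\Big(\spt(n)+\tfrac1{12}(24n-1)p(n)\Big)q^{24n-1}\qquad(q=e^{2\pi i\tau}).
\]
The main theorem of \cite{ABL} on this form is that, with $F=M$ and $\varepsilon=\leg3\ell$,
\begin{equation}\label{C}
F\big|T(\ell^{2m})-\varepsilon F\big|T(\ell^{2m-2})\equiv0\pmod{\ell^m}\qquad\text{for all }m\geq1.
\end{equation}

The pole of $M$ shows that the modulus in \eqref{C} cannot be raised. However, it was predicted in \cite{ABL} that many more forms behave in the same way. Ahlgren and Kim \cite{AK} refined \eqref{C} for $M$ to an identity, and there are parallel congruences for traces of singular moduli (see Edixhoven \cite{Ed}). The closest earlier work is that of Wang \cite{Wa}. He proves \eqref{C} for forms with eta-quotient multipliers, and with eta-quotient shadows in the mock case, under an inequality involving cusp orders and dimensions. As in \cite{ABL}, the proof is a vanishing argument which leaves no room for cusp forms. It gives a sufficient condition only.

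Here we give a condition which is necessary and sufficient, for any level, any holomorphic shadow, and any number of cusp forms. We use vector-valued forms in order to treat all cusps at once. Let $A$ be a finite abelian group with a non-degenerate quadratic form $Q:A\to\Q/\Z$ of odd signature and level $N$, and set
\[
\Delta=\Delta_A:=(-1)^{(\operatorname{sig}A-1)/2}\,2|A|.
\]
Let $H(A)$ be the space of weight $3/2$ harmonic weak Maass forms for the Weil representation of $A$ whose shadows are holomorphic modular forms. Let $S(A)$ be the subspace of cusp forms. We write the holomorphic part of $F\in H(A)$ as
\[
\sum_{\mu\in A}\ \sum_{n\in Q(\mu)+\Z}c_F(\mu,n)q^n\e_\mu .
\]
Coefficients and congruences always refer to this part. We call $n<0$ a \emph{polar exponent} if some $c_F(\mu,n)$ is non-zero. Orthogonality refers to the regularized Petersson product.

\begin{theorem}\label{main}
Let $F\in H(A)$ have integer coefficients, and let $D$ be an integer with $D\Delta<0$. The following are equivalent:
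\begin{itemize}
\item[$(i)$] The congruences \eqref{C} hold with $\varepsilon=\leg D\ell$ for every prime $\ell\nmid ND$ which divides no polar exponent of $F$.
\item[$(ii)$] We have $F|T(\ell^2)\equiv\leg D\ell F\pmod\ell$ for a set of primes $\ell$ of natural density one.
\item[$(iii)$] The form $F$ is orthogonal to $S(A)$, every polar exponent $n$ satisfies $\Delta n\in D\Q^{\times2}$, and $c_F(\ell\mu,0)=\leg D\ell c_F(\mu,0)$ for all $\mu$ and all primes $\ell\nmid ND$.
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $F$ has a polar exponent $n$. If $F$ is an eigenform of $T(\ell^2)$ modulo a large prime $\ell$, then the eigenvalue is $\leg{\Delta n}\ell$. So the sign condition on $D$ loses nothing, and $(ii)$ need only ask that $F$ be an eigenform modulo $\ell$.
\end{remark}

Sufficiency holds one prime at a time, and the polar exponents may then lie in several square classes.

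\begin{theorem}\label{suff}
Let $F\in H(A)$ have integer coefficients and be orthogonal to $S(A)$. Let $\ell\nmid N$ be prime and let $\varepsilon=\pm1$. Suppose that $\leg{\Delta n}\ell=\varepsilon$ for every polar exponent $n$, and that $c_F(\ell\mu,0)=\varepsilon c_F(\mu,0)$ for all $\mu$. Then \eqref{C} holds. Moreover, for $m\geq1$ and $n\in Q(\mu)+\Z$ with $n>0$ we have:
\begin{itemize}
\item[$(i)$] If $\leg{\Delta n}\ell=\varepsilon$, then $c_F(\ell^m\mu,\ell^{2m}n)\equiv0\pmod{\ell^m}$.
\item[$(ii)$] If $\ell\mid Nn$, then $c_F(\ell^m\mu,\ell^{2m}n)\equiv\varepsilon\,c_F(\ell^{m-1}\mu,\ell^{2m-2}n)\pmod{\ell^m}$.
\end{itemize}
\end{theorem}

\begin{remark}
Take $A=\Z/12\Z$ with $Q(x)=-x^2/24$. Then $S(A)=0$, and $\sum_\mu\leg{12}\mu 12M(\tau/24)\e_\mu$ is the holomorphic part of a form in $H(A)$ \cite[Section 3]{AA}. Theorem~\ref{suff} with $\varepsilon=1$ gives \eqref{abl1} and \eqref{abl2}; the sign $\leg3\ell$ comes from $\leg{12}{\mu}$.
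\end{remark}

The idea of the proof is to pass from $F$, by Borcherds' Shimura lift \cite{Bo1}, to differentials with simple poles on modular curves. Orthogonality says that their periods, suitably normalized, are purely imaginary. The congruence modulo $\ell$ says that they are fixed by the Cartier operator. By theorems of W\"ustholz and of the Chudnovskys and Bost, either property forces them to be combinations of logarithmic derivatives. The use of transcendence for such differentials follows Scholl \cite{Sc} and Bruinier and Ono \cite{BO}. The lift was applied to divisibility questions by Li and Neururer \cite{LN}.

We give two applications in which cusp forms are present. Let $a_t(n)$ be the sum of the sizes of the $t$-cores of all partitions of $n$. Wang \cite{Wa} proved \eqref{abl1} and \eqref{abl2} for $24a_t(n)+(t^2-1)p(n)$ for a list of $t$ whose prime members are $2,3,5,7,13$. For $t\in\{11,17,19\}$, let $f_t$ be the normalized newform of weight $2$ and level $t$, and define
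\[
\sum_nb_t(n)q^n:=f_t(\tau)\prod_{n\geq1}\frac1{1-q^n}.
\]

\begin{theorem}\label{cores}
Let $t\in\{11,17,19\}$. For every prime $\ell\geq5$ other than $t$ and every $m\geq1$, the congruences \eqref{abl1} and \eqref{abl2} hold with $\spt(n)$ replaced by
\[
24a_t(n)+(t^2-1)p(n)-(t-5)(t-7)b_t(n).
\]
\end{theorem}

\begin{remark}
The last term is needed. For instance, $96=(7^2\cdot47+1)/24$, and $a_{11}(96)+5p(96)\equiv b_{11}(96)=-3\pmod7$.
\end{remark}

In the second application the congruences depend on an $L$-function. Let $E$ be the elliptic curve $y^2+y=x^3-x$, of conductor $37$.

\begin{theorem}\label{L}
Let $A=\Z/74\Z$ with $Q(x)=-x^2/148$. Let $D>1$ be a fundamental discriminant with $\leg D{37}=1$, and let $r^2\equiv D\pmod{148}$. Consider the forms $F\in H(A)$ with integer coefficients whose terms of non-positive exponent add up to a non-zero multiple of $q^{-D/148}(\e_r+\e_{-r})$. Some such $F$ satisfies \eqref{C}, with $\varepsilon=\leg D\ell$, for all primes $\ell\nmid74D$ if and only if $L'(E,\chi_D,1)=0$.
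\end{theorem}

The tables in \cite{BSt} report vanishing of this derivative at $D=1489$ and $D=4393$.

\begin{remark}
We do not know whether \eqref{C} at a single prime can replace $(ii)$ in Theorem~\ref{main}, even after allowing for unary theta series. Our method also does not apply to the higher weights which Wang treats.
\end{remark}

Section 2 contains background and the tools from transcendence theory. Section 3 treats the Shimura lift. Theorems \ref{main} and \ref{suff} are proved in Section 4, and the two applications in Sections 5 and 6.

\section{Preliminaries}

Put $e(x):=e^{2\pi ix}$ and $\tau=u+iv$. The Weil representation $\rho_A$ of $\Mp_2(\Z)$ on $\C[A]$ is given by
\[
\rho_A(T)\e_\mu=e(Q(\mu))\e_\mu,\qquad
\rho_A(S)\e_\mu=\frac{e(-\operatorname{sig}A/8)}{\sqrt{|A|}}\sum_\nu e(-(\mu,\nu))\e_\nu .
\]
It is unitary and has finite image. Its dual is $\rho_{-A}$, where $-A:=(A,-Q)$, and $\Delta_{-A}=-\Delta_A$. If $\gamma$ lies over $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(2N)$, then
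\begin{equation}\label{gamma0}
(\rho_A(\gamma)w)_\mu=\kappa(\gamma)\leg{\Delta_A}d\,e(abQ(\mu))\,w_{a\mu},
\end{equation}
where $\kappa$ is the theta multiplier, which does not depend on $A$ (see \cite[Section 5]{Bo3}). With $\delta:=-\sgn\Delta$, every $F\in H(A)$ satisfies $c_F(-\mu,n)=\delta c_F(\mu,n)$.

Holomorphic and weakly holomorphic forms for $\rho_A$ are spanned by forms with integer coefficients \cite{Mc}. Intertwiners between Weil representations are spanned by rational matrices \cite{ES}.

For $I\geq1$ let $K_I:=\Z/2I\Z$ with $Q(\lambda)=\lambda^2/4I$. By a \emph{unary theta series} for $A$ we mean the image of
\[
\sum_{\lambda\in\Z}\lambda^kq^{\lambda^2/4I}\e_\lambda\qquad(k=0\text{ or }1)
\]
under an intertwiner $\rho_{K_I}\to\rho_A$. It has weight $k+\frac12$. These series span the space $M_{1/2}(-A)$ of holomorphic forms of weight $1/2$ for $\rho_{-A}$. Indeed, the Serre--Stark theorem \cite{SS} gives this with linear maps in place of intertwiners, and one may average the maps over the group.

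For $F\in H(A)$ and $g\in S(A)$, put
\[
\langle F,g\rangle:=\lim_{Y\to\infty}\int_{\mathcal F_Y}\sum_\mu F_\mu\overline{g_\mu}\,v^{-1/2}\,du\,dv,
\]
where $\mathcal F_Y$ is the standard fundamental domain cut off at height $Y$. The regularization amounts to integrating over horocycles first, so it is compatible with passage to subgroups and with changes of variable in $\operatorname{GL}_2^+(\Q)$. Hence the usual adjointness formulas for Hecke operators, traces and translations remain valid.

For $\theta\in M_{1/2}(-A)$, Stokes' theorem shows as in \cite[Proposition 3.5]{BF} that
\begin{equation}\label{pair}
\{F,\theta\}:=\sum_{\mu,n}c_F(\mu,n)c_\theta(\mu,-n)
\end{equation}
is the Petersson product of $\theta$ with the shadow of $F$. So $F$ is weakly holomorphic exactly when all these sums vanish. In particular, a form with no terms of non-positive exponent is a cusp form.

For primes $\ell\nmid N$ there are commuting self-adjoint Hecke operators \cite[Theorems 4.10 and 4.12]{BS}, which act on holomorphic parts by
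\begin{equation}\label{hecke}
c_{F|T(\ell^2)}(\mu,n)=c_F(\ell\mu,\ell^2n)+\leg{\Delta n}\ell c_F(\mu,n)+\ell\,c_F(\mu/\ell,n/\ell^2).
\end{equation}
As in \cite{ABL}, set $T(1):=1$ and $T(\ell^{2m+2}):=T(\ell^{2m})T(\ell^2)-\ell\,T(\ell^{2m-2})$.

Suppose that $\ell^2\nmid Nn$, and write
\begin{equation}\label{alpha}
\sum_{j\geq0}\alpha_j(F)X^j:=\Big(1-\leg{\Delta n}\ell X\Big)^{-1}\sum_{j\geq0}c_F(\ell^j\mu,\ell^{2j}n)X^j .
\end{equation}
With $\alpha_{-1}=0$, formula \eqref{hecke} gives the first identity below, and the second follows by induction:
\begin{equation}\label{shift}
\alpha_j\big(F|T(\ell^2)\big)=\alpha_{j+1}(F)+\ell\alpha_{j-1}(F),\qquad c_{F|T(\ell^{2m})}(\mu,n)=\alpha_m(F).
\end{equation}

Let $W\subset H(A)$ consist of the forms with rational coefficients of bounded denominator. Fix a prime $\ell\nmid N$. For $F\in W$, let $|F|$ be the largest $\ell$-adic absolute value of a coefficient, and let $|F|_0$ be the largest among the coefficients with $n\leq0$.

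\begin{proposition}\label{sturm}
With this notation the following hold.
\begin{itemize}
\item[$(i)$] There is a constant $C$ such that for each $F\in W$ some $h\in S(A)\cap W$ satisfies $|F-h|\leq C|F|_0$.
\item[$(ii)$] The reductions modulo $\ell$ of the $F\in W$ with $|F|\leq1$ and $|F|_0<1$ form a finite-dimensional space.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that if $f\in W$ is weakly holomorphic, then $|f|$ is attained at an exponent $n\leq1/8$. Suppose instead that $|f|=1$ and that all these coefficients are divisible by $\ell$. Let $\mathcal G$ be the image of $\rho_A$. Its entries are integral at a prime $\mathfrak l$ above $\ell$. Consider
\[
\prod_{g\in\mathcal G}\eta^{-24}\Big(\sum_\mu X_\mu\,(gf)_\mu\Big)^8
\]
as a polynomial in indeterminates $X_\mu$. Its coefficients are $\mathfrak l$-integral polynomials in the $j$-function which are $O(q)$ modulo $\mathfrak l$, so they vanish modulo $\mathfrak l$. Hence some $gf$ vanishes modulo $\mathfrak l$, and so does $f$. This is a contradiction.

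Pairing as in \eqref{pair} with an integral basis of $M_{1/2}(-A)$ gives a linear map $W\to\Q^d$. Its kernel consists of the weakly holomorphic forms, and it sends $F$ to a vector of size at most $|F|_0$. A $\Z_{(\ell)}$-submodule of $\Q^d$ has dimension at most $d$ modulo $\ell$. So the reductions of weakly holomorphic forms have finite codimension among all reductions, and $(ii)$ follows from the first paragraph.

For $(i)$, choose a linear section of this map over its image. It gives a weakly holomorphic $f\in W$ with $|F-f|\ll|F|_0$. Consider the finite-dimensional space of rational arrays $c(\mu,n)=\delta c(-\mu,n)$ indexed by $0<n\leq1/8$, and let $\phi$ be a linear functional on it which kills cusp forms. By Serre duality \cite[Theorem 3.1]{Bo2} and \cite{Mc}, $\phi$ is given by the principal part of a weakly holomorphic form $b$ of weight $1/2$ for $\rho_{-A}$, with rational coefficients of bounded denominator. The weight $2$ form $\sum_\mu f_\mu b_\mu$ has no constant term, so
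\[
|\phi(f)|_\ell=\Big|\sum_{\mu,\ n\leq0}c_f(\mu,n)c_b(\mu,-n)\Big|_\ell\ll|F|_0 .
\]
Letting $\phi$ run over a basis, we find a rational cusp form $h$ such that the coefficients of $f-h$ with $n\leq1/8$ are $\ll|F|_0$. The first paragraph completes the proof.
\end{proof}

We need two theorems about a connected commutative algebraic group $G$ over a number field and a subspace $V\subset\Lie G$ defined over that field. The first is the analytic subgroup theorem \cite{Wu}, \cite[Theorem 6.2]{HW}: if $w\in V_\C$ and $\exp(w)$ is algebraic, then $w\in(\Lie G')_\C$ for an algebraic subgroup $G'$ over $\overline\Q$ with $\Lie G'\subset V$. The second is Bost's theorem \cite{Bos}, in the form due to Gasbarri and Herblot (see \cite[Section 2.3]{Ta}): if the reduction of $V$ is closed under $\ell$th powers at all places above a set of primes $\ell$ of density one, then $V$ is the Lie algebra of an algebraic subgroup.

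They have the following consequences. Part $(i)$ is due to Scholl \cite{Sc} when the residues are rational, and part $(ii)$ to the Chudnovskys \cite{CC} when only finitely many primes are excluded.

\begin{proposition}\label{dlog}
Let $X$ be a smooth projective curve and $\omega$ a differential on $X$ with at most simple poles, both defined over a number field in $\C$.
\begin{itemize}
\item[$(i)$] If the integral of $\omega$ over every loop avoiding the poles is purely imaginary, then $\omega$ is a $\overline\Q$-linear combination of differentials $d\Psi/\Psi$ with $\Psi\in\overline\Q(X)^\times$.
\item[$(ii)$] If $\omega$ is fixed by the Cartier operator modulo all places above a set of primes of density one, then $k\omega=d\Psi/\Psi$ for some integer $k\neq0$ and some $\Psi\in\overline\Q(X)^\times$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $\omega$ as an invariant differential on the generalized Jacobian $G$ attached to its poles. This group is an extension of the Jacobian $J$ by a torus.

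For $(i)$, let bars denote complex conjugation. For each period $w$ of $G$, the period $(w,\overline w)$ of $G\times\overline G$ is killed by $\omega+\overline\omega$. So all these periods lie in the Lie algebra of one algebraic subgroup $G'$ on which $\omega+\overline\omega$ vanishes. Their images span $\Lie(J\times\overline J)$ over $\C$. Hence $G'$ maps onto $J\times\overline J$, and $(G\times\overline G)/G'$ is a torus. The form $\omega+\overline\omega$ descends to this torus, so it is a combination of logarithmic derivatives of characters. Now restrict to $G$.

For $(ii)$, the hypothesis says that $\omega(\partial^\ell)=\omega(\partial)^\ell$ for invariant derivations $\partial$ modulo almost all of the given places. The same holds for $dx/x$ on $\mathbb G_m$. So the kernel of $\omega-dx/x$ is the Lie algebra of a subgroup $G'\subset G\times\mathbb G_m$. The factor $\mathbb G_m$ maps onto the one-dimensional quotient by $G'$. The quotient map therefore has the form $(g,x)\mapsto\Psi(g)x^{-k}$ with $k\neq0$, and $d\Psi/\Psi=k\omega$.
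\end{proof}

\section{The Shimura lift and its periods}

Fix $\mu\in A$ and a positive $n_0\in Q(\mu)+\Z$. Set
\[
I:=N^2n_0,\qquad r:=2Nn_0,\qquad L:=8I,
\]
and let $\chi$ be the character $\leg{\Delta I}{\bullet}$ modulo $L$. For primes $\ell\nmid N$ we have $\chi(\ell)=\leg{\Delta n_0}\ell$. For $F\in H(A)$ and $n\geq1$ define
\[
a_F(n):=\sum_{kj=n}\chi(k)\,c_F(j\mu,j^2n_0).
\]
If $\ell\nmid N$ and $\ell^2\nmid Nn_0$, then \eqref{shift} gives
\begin{equation}\label{equiv}
a_{F|T(\ell^2)}(n)=a_F(\ell n)+\ell a_F(n/\ell),\qquad a_F(\ell^m)=c_{F|T(\ell^{2m})}(\mu,n_0).
\end{equation}

\begin{proposition}\label{lift}
There are a principal congruence subgroup $\Gamma$ of level at least $3$, a point $z_0\in\HH$, and forms $g_\gamma\in S(A)$ for $\gamma\in\Gamma$, with the following property. Let $F\in H(A)$ be weakly holomorphic, with real coefficients and no constant terms. Then, for a suitable constant $a_F(0)$,
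\[
\omega_F:=\sum_{n\geq0}a_F(n)q^n\,\frac{dq}q
\]
is a differential with at most simple poles on the compact modular curve $X$ of $\Gamma$. Moreover:
\begin{itemize}
\item[$(i)$] For $\gamma\in\Gamma$ and any path avoiding the poles, $\operatorname{Re}\big(\sqrt{-\Delta}\int_{z_0}^{\gamma z_0}\omega_F\big)=\langle F,g_\gamma\rangle$.
\item[$(ii)$] The residue of $\sqrt{-\Delta}\,\omega_F$ at a cusp is purely imaginary. It vanishes if $F$ is orthogonal to the unary theta series in $S(A)$.
\item[$(iii)$] The residue of $\omega_F$ at a point of $\HH$ is a rational linear combination of the numbers $c_F(\nu,n)/\sqrt{\Delta n}$ with $n<0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Passage to signature $(2,1)$.} Write $K=K_I$. Define $\iota:\C[A]\to\C[K]$ by $(\iota w)_{rj}:=w_{j\mu}$, and $(\iota w)_\lambda:=0$ if $r\nmid\lambda$. This makes sense because $2I=Nr$. Since $r^2/4I=n_0$, formula \eqref{gamma0} gives $\iota\rho_A(\gamma)=\chi(d)\rho_K(\gamma)\iota$ over $\Gamma_0(L)$. So for $\gamma\in\Mp_2(\Z)$ with bottom row $(c,d)$, the map
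\[
B^{(c,d)}:=\sqrt{\Delta n_0}\ \rho_K(\gamma)^{-1}\iota\rho_A(\gamma)
\]
depends only on $(c,d)$ modulo $L$. Put $B^{(c,d)}:=0$ if $\gcd(c,d,L)>1$. Then
\begin{equation}\label{B}
B^{(c,d)}\rho_A(\gamma)=\rho_K(\gamma)B^{(c,d)\gamma}\quad(\gamma\in\Mp_2(\Z)),\qquad B^{(0,d)}=\sqrt{\Delta n_0}\,\chi(d)\iota .
\end{equation}

Give $\Z^3$ the quadratic form $Q(c,\lambda,j):=\lambda^2/4I-cj/L$. It is the dual of the even lattice $\Lambda:=L\Z\times2I\Z\times L\Z$, of signature $(2,1)$. Define $B:\C[A]\to\C[\Z^3/\Lambda]$ by
\[
(Bw)_{(c,\lambda,j)}:=\frac1L\sum_{d\bmod L}e(jd/L)\,\big(B^{(c,d)}w\big)_\lambda .
\]
By Fourier inversion, the first relation in \eqref{B} for $\gamma=S$ and $\gamma=T$ says exactly that $B$ is an intertwiner.

The matrix $B$ is rational. To see this, let $\sigma$ be an automorphism of $\C$, with $\sigma e(1/L)=e(s/L)$. Then $\sigma B$ is an intertwiner, and $(\sigma B)^{(c,sd)}=\sigma(B^{(c,d)})$. Since $\sigma\sqrt{\Delta n_0}=\chi(s)\sqrt{\Delta n_0}$, the maps $(\sigma B)^{(c,d)}$ satisfy \eqref{B} and vanish on imprimitive pairs. These properties determine $B$, so $\sigma B=B$. Thus $\Phi:=BF$ has real coefficients and no constant terms.

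\smallskip
\emph{The theta integral.} For $x=(c,\lambda,j)$ and $z\in\HH$ with $y=\operatorname{Im}z$, put
\[
P_x(z):=Icz^2-\lambda z+j/L,\qquad\beta_z(x):=\big(Ic|z|^2-\lambda\operatorname{Re}z+j/L\big)/y .
\]
Then $\beta_z(x)^2+4IQ(x)=|P_x(z)|^2/y^2$ and $\partial_z\beta_z(x)=iP_x(\overline z)/2y^2$. The series
\[
\Theta:=\sqrt v\sum_{x\in\Z^3}e^{-\pi v\beta_z(x)^2/I}\,e(Q(x)\tau)\,\e_x\ d\beta_z(x)
\]
is a Siegel theta function of weight $3/2$ in $\tau$ and a $1$-form in $z$. It is invariant under any principal congruence subgroup $\Gamma$ which, acting on the polynomials $P_x$, preserves $\Lambda$ and fixes $\Z^3/\Lambda$. Put $\Omega:=\langle\Phi,\Theta\rangle$, regularized as before. The limit exists locally uniformly away from the roots of those $P_x$ with $Q(x)<0$ and $c_\Phi(x,Q(x))\neq0$. The symmetry $u\mapsto-u$ shows that $\Omega$ is real.

The $(1,0)$-part $\Omega^{1,0}$ is the lift of \cite[Theorem 14.3]{Bo1}, in signature $(2,1)$ and for a polynomial of degree one. By that theorem it is meromorphic with simple poles, and near each cusp $\Omega^{1,0}/dz$ has a holomorphic Fourier expansion. Since $\Phi$ has no constant terms, the constant in this expansion is a real multiple of the product of $\Phi$ with a unary theta series of weight $3/2$ with real coefficients.

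We record the normalization at infinity. After Poisson summation in $j$ and unfolding, the coefficient $c_\Phi((0,\lambda,j),\lambda^2/4I)$ appears, for each $k\neq0$, multiplied by $e(kj/L-k\lambda\operatorname{Re}z)$ and by
\[
\frac12\int_0^\infty e^{-\pi\lambda^2v/I-\pi k^2Iy^2/v}\sqrt{\frac Iv}\Big(\frac{kIy}v-\lambda\Big)dv=\frac I2(\sgn k-\sgn\lambda)e^{-2\pi|k\lambda|y}.
\]
Using $\Phi_{-x}=-\Phi_x$ and \eqref{B}, and writing $q=e(rz)$, we get
\begin{equation}\label{norm}
\Omega^{1,0}=-2I\sqrt{\Delta n_0}\sum_{n\geq0}a_F(n)e(nrz)\,dz=\pm\frac{N\sqrt{n_0}}{2\pi}\sqrt{-\Delta}\ \omega_F .
\end{equation}
At the end we replace $z$ by $z/r$ and shrink $\Gamma$. This proves the first assertion and $(ii)$.

\smallskip
\emph{Residues.} A vector $x$ with $Q(x)=n<0$ contributes to $\Omega$ the singular term
\[
c_\Phi(x,n)\Big(\int_1^\infty e^{-\pi v|P_x(z)|^2/Iy^2}dv\Big)d\beta_z(x)=\frac{I\,c_\Phi(x,n)}{2\pi\beta_z(x)}\,d\log\frac{|P_x(z)|^2}{y^2}+(\text{smooth}).
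\]
At the root of $P_x$ we have $\beta_z(x)=\pm2\sqrt{I|n|}$. By \eqref{norm}, $x$ contributes $\pm c_\Phi(x,n)/(2\sqrt{\Delta n})$ to the residue of $\omega_F$. Since $B$ is rational, $(iii)$ follows.

\smallskip
\emph{Periods.} Choose $z_0$ not quadratic over $\Q$. The function $\Theta_\gamma:=\int_{z_0}^{\gamma z_0}\Theta$ has weight $3/2$, and is an indefinite theta series of the kind studied by Zwegers \cite{Zw}. Integrate termwise, using
\[
\sqrt v\int_0^\beta e^{-\pi vs^2/I}ds=\frac{\sqrt I}2\sgn\beta-\sqrt v\,\sgn\beta\int_{|\beta|}^\infty e^{-\pi vs^2/I}ds .
\]
The tail integrals give absolutely convergent sums at $z_0$ and at $\gamma z_0$, and these cancel because $\beta_{\gamma z_0}(\gamma x)=\beta_{z_0}(x)$. Hence
\[
\Theta_\gamma=\frac{\sqrt I}2\sum_x\big(\sgn\beta_{\gamma z_0}(x)-\sgn\beta_{z_0}(x)\big)e(Q(x)\tau)\e_x .
\]
If $Q(x)\leq0$, then the sign of $\beta_z(x)$ does not depend on $z$. So $\Theta_\gamma$ is a cusp form. Finally,
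\[
2\operatorname{Re}\int_{z_0}^{\gamma z_0}\Omega^{1,0}=\langle\Phi,\Theta_\gamma\rangle=\langle F,B^*\Theta_\gamma\rangle,
\]
and $(i)$ follows from \eqref{norm}.
\end{proof}

One Hecke operator will remove shadows and constant terms without losing information about cusp forms.

\begin{proposition}\label{R}
There is a prime $p\nmid N$ such that $R:=T(p^2)-\delta(1+p)$ maps $H(A)$ into the weakly holomorphic forms without constant terms, and is bijective on $S(A)$.
\end{proposition}

\begin{proof}
Choose finitely many unary theta series which span $M_{1/2}(-A)$, and finitely many which span all the unary theta series in $S(A)$. Take $p\equiv-1\pmod{8N|\Delta|I}$ for every index $I$ which occurs.

Let $\theta$ be one of these series, of weight $k+\frac12$ for $A'=\pm A$, and put $s=\sgn\Delta_{A'}$. By \eqref{gamma0} with $\gamma=-1$, its intertwiner $\varphi$ satisfies $(\varphi\e_{-\lambda})_{-\nu}=s(\varphi\e_\lambda)_\nu$. Hence
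\[
c_\theta(p\nu,p^2n)=sp^kc_\theta(\nu,n).
\]
Also $\leg{\Delta_{A'}n}p=s$ if $n=\lambda^2/4I$ with $p\nmid\lambda$. Inserting these facts in \eqref{hecke} and \eqref{pair} gives
\[
\{F|T(p^2),\theta\}=\delta(1+p)\{F,\theta\}\quad(k=0),\qquad\theta|T(p^2)=-\delta(1+p)\theta\quad(k=1).
\]
So $F|R$ is weakly holomorphic. It has no constant terms because $c_F(-\nu,0)=\delta c_F(\nu,0)$.

Suppose that $g\in S(A)$ has real coefficients and $g|R=0$. Then $g$ is orthogonal to the unary theta series, which have a different eigenvalue. By Proposition~\ref{lift}, each $\omega_g$ comes from a cusp form of weight $2$, so $a_g(n)=o(n)$ by Rankin's bound. If $p^2\nmid Nn_0$, then \eqref{equiv} gives $a_g(p^m)=\delta^m(1+p+\dots+p^m)c_g(\mu,n_0)$. Hence $c_g(\mu,n_0)=0$. The remaining coefficients vanish by \eqref{hecke}, so $g=0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{suff}}

\begin{proof}[Proof of Theorem \ref{suff}]
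All estimates in this proof are $\ell$-adic, with constants independent of $m$. Put $G_0:=F$, and let $G_m$ be the left side of \eqref{C}. Then
\begin{equation}\label{rec}
G_m|T(\ell^2)=G_{m+1}+\ell G_{m-1}\qquad(m\geq1).
\end{equation}
By \eqref{hecke} and induction, a polar term $q^n\e_\mu$ of $F$ contributes $\ell^mq^{\ell^{2m}n}\e_{\ell^m\mu}$ to $G_m$, and the constant terms are multiplied by $(\varepsilon\ell)^m$. Hence
\begin{equation}\label{polar}
|G_m|_0\leq\ell^{-m}.
\end{equation}

\emph{Step 1: the lift is logarithmic.} The form $F':=F|R$ is orthogonal to $S(A)$. Fix $(\mu,n_0)$ with $\ell^2\nmid Nn_0$, and write $\omega:=\omega_{F'}$ and $a(n):=a_{F'}(n)$. By Proposition~\ref{lift}, $\omega$ is regular at the cusps and $\sqrt{-\Delta}\,\omega$ has purely imaginary periods. The expansion of $\omega$ has integer coefficients, so $\omega$ is defined over $\overline\Q$. Its residue divisor is $\sum_DZ_D/\sqrt D$, where each $Z_D$ is a divisor with rational coefficients, and $D$ runs over the squarefree parts of $\Delta n$ for the polar exponents $n$ of $F$. Each such $D$ satisfies $\leg D\ell=\varepsilon$ and $D\Delta<0$.

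By Proposition~\ref{dlog}$(i)$, the residue divisor vanishes in $\overline\Q\otimes\operatorname{Pic}X$. The numbers $1/\sqrt D$ are linearly independent over $\Q$. So there are an integer $k\geq1$ and functions $\Psi_D\in\overline\Q(X)$ with divisors $kZ_D$, which we normalize to equal $1$ at infinity. We have
\begin{equation}\label{log}
k\omega=\sum_D\frac1{\sqrt D}\,\frac{d\Psi_D}{\Psi_D},
\end{equation}
since $\sqrt{-\Delta}$ times the difference is holomorphic and has purely imaginary periods.

\smallskip
\emph{Step 2: congruences up to a constant.} Let $w$ be the level of $\Gamma$. Each $\Psi_D$ is a quotient of holomorphic modular forms with algebraic coefficients. It is therefore a quotient of elements of $\mathcal O[[q^{1/w}]]$, where $\mathcal O$ is the ring of integers of a finite Galois extension of $\Q_\ell$ containing every $\sqrt D$. The left side of \eqref{log} is analytic on the open unit disc. By linear independence again, no $\Psi_D$ has a zero or pole there. The Weierstrass preparation theorem then shows that $\Psi_D\in1+q^{1/w}\mathcal O[[q^{1/w}]]$.

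Write $\Psi_D=\prod_{j\geq1}(1-x_jq^{j/w})$ with $x_j\in\mathcal O$. The coefficient of $q^{\ell^m}dq/q$ in $d\Psi_D/\Psi_D$ is
\[
b_D(m)=-\frac1w\sum_{j\mid w\ell^m}j\,x_j^{w\ell^m/j}.
\]
Let $\sigma$ be an automorphism of $\mathcal O$ with $\sigma x\equiv x^\ell$ modulo the maximal ideal. Then $x^{\ell i}-(\sigma x)^i=O(i)$, uniformly for $x\in\mathcal O$ and $i\geq1$. Hence $b_D(m+1)-\sigma b_D(m)=O(\ell^m)$. Since $\sigma\sqrt D=\varepsilon\sqrt D$ and $a(\ell^m)$ is rational, \eqref{log} gives
\[
a(\ell^{m+1})-\varepsilon a(\ell^m)=O(\ell^m).
\]
By \eqref{equiv}, the coefficient of $G_m|R$ at $(\mu,n_0)$ is $O(\ell^m)$. Induction on the power of $\ell$ in $Nn_0$, using \eqref{hecke} and \eqref{rec}, extends this to each fixed coefficient of positive exponent.

By \eqref{polar} and Proposition~\ref{sturm}$(i)$, there are rational cusp forms $h_m$ with $|G_m-h_m|\ll\ell^{-m}$. Each fixed coefficient of $h_m|R$ is then $O(\ell^m)$. Since $R$ is bijective on the finite-dimensional space $S(A)$, we get $|h_m|\ll\ell^{-m}$. So the forms $F_m:=\ell^{-m}G_m$ are uniformly bounded.

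\smallskip
\emph{Step 3: removing the constant.} Suppose that $\max_m|F_m|=\ell^s$ with $s\geq1$, and let $y_m$ be the reduction of $\ell^sF_m$ modulo $\ell$. By \eqref{polar} and Proposition~\ref{sturm}$(ii)$, the $y_m$ lie in a finite-dimensional space. We have $y_0=0$, and \eqref{rec} gives $y_m|T(\ell^2)=y_{m-1}$ for $m\geq1$. If $y_j$ is the first non-zero term, then applying powers of $T(\ell^2)$ shows that $y_j,y_{j+1},\dots$ are linearly independent. This contradiction proves \eqref{C}.

It remains to deduce $(i)$ and $(ii)$. For $\ell^2\nmid Nn$, formulas \eqref{alpha} and \eqref{shift} give
\[
(1-\varepsilon X)\sum_mc_F(\ell^m\mu,\ell^{2m}n)X^m=\Big(1-\leg{\Delta n}\ell X\Big)\sum_mc_{G_m}(\mu,n)X^m .
\]
This proves $(i)$, and it proves $(ii)$ when $\ell\,\|\,Nn$. The remaining indices in $(ii)$ have the form $(\ell^j\mu,\ell^{2j}n)$ with $j\geq1$. For these, compare the coefficients of $X^{m+j}$.
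\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem~\ref{suff} shows that $(iii)$ implies $(i)$, and $(i)$ clearly implies $(ii)$. Assume $(ii)$, and let $\mathcal P$ be the given set of primes.

For large $\ell\in\mathcal P$, comparing the coefficients of non-positive exponent in \eqref{hecke} gives $\leg{\Delta n}\ell=\leg D\ell$ for each polar exponent $n$, and $c_F(\ell\mu,0)=\leg D\ell c_F(\mu,0)$. The set $\mathcal P$ contains infinitely many primes in every reduced residue class. So the last two conditions in $(iii)$ hold.

To prove orthogonality, put $F':=F|R$, which also satisfies $(ii)$. Fix any $(\mu,n_0)$, and write $\omega:=\omega_{F'}$ and $a(n):=a_{F'}(n)$. The $a(n)$ with $n\geq1$ are integers. Automorphisms of $\C$ act on meromorphic modular forms for $\Gamma$ through their coefficients, and a non-zero constant is not a form of weight $2$. Hence $a(0)$ is rational and $\omega$ is defined over $\overline\Q$.

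For large $\ell\in\mathcal P$, formula \eqref{equiv} gives
\[
\sqrt D\,a(\ell n)\equiv\leg D\ell\sqrt D\,a(n)\equiv\big(\sqrt D\,a(n)\big)^\ell\pmod\ell\qquad(n\geq1).
\]
So at each place above $\ell$, the differential $\sqrt D\,\omega$ differs from its Cartier transform by a constant multiple of $dq/q$. The constant is zero. Otherwise the Hasse invariant would be the $\frac{\ell-1}2$th power of a meromorphic form of weight $2$, whereas its zeros are simple.

By Proposition~\ref{dlog}$(ii)$, $\sqrt D\,\omega$ has purely imaginary periods. Since $D\Delta<0$, so does $\sqrt{-\Delta}\,\omega$. Proposition~\ref{lift}$(i)$ now gives $\langle F',g_\gamma\rangle=0$ for all $\gamma\in\Gamma$.

Let $g\in S(A)$ be the form with $\langle g,h\rangle=\langle F',h\rangle$ for all $h\in S(A)$. It has real coefficients. By Proposition~\ref{lift}, $\sqrt{-\Delta}\,\omega_g$ is holomorphic on $\HH$ and has purely imaginary periods. Its residues at the cusps are therefore real. They are also purely imaginary by part $(ii)$ of that proposition, so they vanish. A holomorphic differential with purely imaginary periods is zero, so $c_g(\mu,n_0)=a_g(1)=0$.

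Since $(\mu,n_0)$ was arbitrary, $g=0$. Thus $F|R$ is orthogonal to $S(A)$. The operator $R$ is self-adjoint and bijective on $S(A)$, so $F$ is orthogonal to $S(A)$ as well.
\end{proof}

\section{Proof of Theorem \ref{cores}}

Let $\mathcal H$ be the space of weight $3/2$ harmonic weak Maass forms $G$, with holomorphic shadow, for which $\eta G$ transforms with weight $2$ on $\Gamma_0(t)$. Since $X_0(t)$ has genus one and $t<24$, the cusp forms in $\mathcal H$ are the multiples of $g:=f_t/\eta$. The space $\mathcal H$ contains the completion $\mathcal M$ of $-12M(\tau/24)$, which has level one. It also contains
\[
F_t:=\frac{t\big(tE_2(t\tau)-E_2(\tau)\big)}{\eta(\tau)}=\sum_{n\geq0}\big(24a_t(n)+(t-1)(24n+t)p(n)\big)q^{n-1/24},
\]
where $E_2$ is the quasimodular Eisenstein series. This identity follows from work of Rolen; see \cite[Section 1]{Wa}. Put $c_t:=(t-5)(t-7)$.

\begin{proposition}\label{orth}
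The form $F_t-c_tg$ is orthogonal to $g$.
\end{proposition}

\begin{proof}
Put $G:=F_t+(t-1)\mathcal M$. Its holomorphic part at infinity begins $(t^2-1)q^{-1/24}+c_tq^{23/24}$. Since $(\eta F_t)|_2S=1-t+O(q^{1/t})$, the holomorphic part of $G|S$ has only positive exponents.

We use an analogue of Kohnen's involution \cite{Ko}. Set
\[
(G|U)(\tau):=\frac1t\sum_{k\bmod t}G\Big(\frac{\tau+24k}t\Big),\qquad G'(\tau):=C\tau^{-3/2}(G|U)\Big(\frac{-1}{t\tau}\Big).
\]
The function $\eta(t\tau)\,(G|U)(\tau)$ has weight $2$ on $\Gamma_0(t)$, so $G'\in\mathcal H$. In $G'$ the term $k=0$ is a multiple of $(G|S)(t^2\tau)$. For $k\neq0$, choose $k'$ with $576kk'\equiv-1\pmod t$. The matrix $\left(\begin{smallmatrix}24k&*\\t&-24k'\end{smallmatrix}\right)\in\Gamma_0(t)$ turns the $k$th term into a fixed non-zero multiple of $\leg{k'}tG(\tau+24k'/t)$. These calculations are carried out in the proof of \cite[Theorem 2.2]{Ga}.

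Evaluating the Gauss sum, we may choose $C$ so that
\[
G'=G^{\mathrm{tw}}+C'\,(G|S)(t^2\tau),
\]
where $G^{\mathrm{tw}}$ is obtained by multiplying the term of $G$ in $q^{n/24}$ by $\leg{-n}t$. The second summand involves only $n$ divisible by $t$. At the cusp $0$, the expansion of $G'$ is a multiple of $(G|U)(\tau/t)$. So the holomorphic part of $G-G'$ has only positive exponents at both cusps, and $G-G'$ is a cusp form. For our three primes $\leg{-23}t=-1$, and therefore $G-G'=2c_tg$.

It follows that $G-c_tg$ has no terms with $\leg{-n}t=-1$. Let $g^-$ be the part of $g$ supported on these $n$. It is a cusp form of higher level, with $\langle G-c_tg,g^-\rangle=0$ and $\langle g,g^-\rangle>0$. The trace of $g^-$ to $\mathcal H$ is thus a non-zero multiple of $g$, so $\langle G-c_tg,g\rangle=0$. Finally, the trace of $g$ to level one vanishes, so $\langle\mathcal M,g\rangle=0$.
\end{proof}

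\begin{proof}[Proof of Theorem \ref{cores}]
The form $f:=\eta\cdot(F_t-c_tg)\in M_2(\Gamma_0(t))$ has integer coefficients, and $f|_2S=\sum_{k\geq0}h(k)q^{k/t}$ with $th(k)\in\Z$. Take $A=\Z/12\Z\times(\Z/t\Z)^2$ with $Q(x,y,z)=-x^2/24+yz/t$. Then $N=24t$ and $\Delta=-24t^2$.

Summing the translates of $t(F_t-c_tg)\sum_x\leg{12}x\e_{(x,0,0)}$ over $\Gamma_0(t)\backslash\operatorname{SL}_2(\Z)$ gives a form $F\in H(A)$ with components
\[
F_{(x,y,z)}=\leg{12}x\frac t\eta\Big(\mathbf 1_{y=z=0}\,f+\sum_{k\equiv yz\ (t)}h(k)q^{k/t}\Big).
\]
It has integer coefficients and no constant terms, and its only polar exponent is $-1/24$. By Proposition~\ref{orth} and unfolding, it is orthogonal to $S(A)$. So Theorem~\ref{suff} applies with $\varepsilon=1$.

For all $y\neq0$ we have $F_{(x,0,0)}-F_{(x,y,0)}=t\leg{12}x(F_t-c_tg)$. Hence \eqref{abl1} and \eqref{abl2} hold for the coefficients of $F_t-c_tg$. These differ from the numbers in the theorem by $(t-1)(24n-1)p(n)$, which is divisible by $\ell^{2m-1}$ at all the arguments in question.
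\end{proof}

\section{Proof of Theorem \ref{L}}

Here $\Delta=-148$, and $S(A)$ is spanned by a form $g$ with rational coefficients which corresponds to $E$. By the Serre--Stark theorem, $M_{1/2}(-A)$ is spanned by $\sum_\lambda q^{\lambda^2/148}\e_\lambda$. Since $D$ is not a square, \cite[Theorem 3.1]{Bo2} and \cite{Mc} give a weakly holomorphic $F_0\in W$ whose terms of non-positive exponent are $q^{-D/148}(\e_r+\e_{-r})$. The forms in the theorem are the non-zero multiples, with integer coefficients, of the forms $F_0+cg$ with $c\in\Q$. By Theorem~\ref{main}, one of them satisfies the congruences if and only if $\langle F_0,g\rangle/\langle g,g\rangle$ is rational.

By \cite[Lemma 7.3]{BO}, there is a harmonic weak Maass form $h$ of weight $1/2$ for $\rho_{-A}$ with rational principal part and shadow $g/\langle g,g\rangle$. Stokes' theorem gives
\[
\frac{\langle F_0,g\rangle}{\langle g,g\rangle}=\sum_{\mu,n}c_{F_0}(\mu,n)c_h(\mu,-n)\ \in\ 2c_h(r,D/148)+\Q .
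\]
By \cite[Theorem 7.8]{BO}, $c_h(r,D/148)$ is rational if and only if $L'(E,\chi_D,1)=0$. \qed

\end{document}
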